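\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lara}[1]{\langle #1 \rangle}
\DeclareMathOperator{\diag}{diag}

\title[The optimal Gevrey index for weakly hyperbolic equations]
{On the optimal Gevrey index for weakly hyperbolic equations
with non-analytic principal part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L30, 35L45; Secondary 35G10}
\keywords{Weakly hyperbolic equations and systems, Gevrey classes,
symmetrisers, polynomial approximation.}

\begin{document}

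\begin{abstract}
We find the optimal Gevrey index for weakly hyperbolic equations of order
$m$ with time-dependent $C^k$ coefficients whose roots satisfy the
Colombini--Orr\`u condition. The index is $1+k/m$, for every $m\ge2$ and every
real $k>0$. The previously known lower bound was $1+k/(2(m-1))$. The proof uses
a symmetriser which is a rational function of time. It also gives sharp results
for systems of any size. In particular, uniformly diagonalisable systems with
smooth time-dependent principal part are strongly hyperbolic in every Gevrey
class.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{CP}
\left\{
\begin{aligned}
&D_t^mu=\sum_{j=1}^m\big(h_j(t,D_x)+b_j(t,D_x)\big)D_t^{m-j}u,
&& (t,x)\in[0,T]\times\R^n,\\
&D_t^ju(0,x)=u_j(x), && j=0,\dots,m-1.
\end{aligned}
\right.
\end{equation}
Here $h_j(t,\xi)$ is a homogeneous polynomial of degree $j$ in $\xi$ with
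coefficients in $C^k([0,T])$, and $b_j(t,\xi)$ is a polynomial of degree less
than $j$ with continuous coefficients. The roots
$\tau_1(t,\xi),\dots,\tau_m(t,\xi)$ of $\tau^m-\sum_jh_j(t,\xi)\tau^{m-j}$ are
real and may coincide. We ask how the range of Gevrey classes $\gamma^s$ in
which \eqref{CP} is well-posed depends on $k$.

For $u_{tt}=a(t)u_{xx}$ with $a\ge0$, Colombini, Jannelli and Spagnolo
\cite{CJS} proved well-posedness for $s<1+k/2$ and showed that this index is
optimal. For general equations with roots of multiplicity at most $r$, Ohya and
Tarama \cite{OT} obtained the range $s<\min\{1+k/r,\,r/(r-1)\}$. The second
number is the index of Bronshtein \cite{B}, and smoothness alone does not allow
one to pass it. The usual additional hypothesis is the condition of Colombini and
Orr\`u \cite{CO},
\begin{equation}\label{CO}
\tau_i(t,\xi)^2+\tau_j(t,\xi)^2\le M\big(\tau_i(t,\xi)-\tau_j(t,\xi)\big)^2,
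\qquad i\ne j .
\end{equation}
Under \eqref{CO}, Kinoshita and Spagnolo \cite{KS} proved well-posedness for
\begin{equation}\label{old}
s<1+\frac{k}{2(m-1)}
\end{equation}
when $n=1$ and $b_j=0$. Garetto and Ruzhansky \cite{GR1} reached the same index
in any dimension and with lower order terms; see also \cite{GJ} for systems. For
$m\ge3$ the bound \eqref{old} has, to our knowledge, remained the best one
available for large $k$, and the optimal index was not known.

We show that the optimal index is $1+k/m$. More precisely, it is $1+k/r$ when the
multiplicities are at most $r$, where $2\le r\le m$. We prove well-posedness
below this index, and at the index itself in the Beurling class. We construct
counterexamples above it.

The same question arises for first order systems. For $k\le1$, well-posedness for
$s<1+k/r$ is due to Yuzawa \cite{Y} and to Kajitani and Yuzawa \cite{KY}, and
Kajitani \cite{K} obtained $s<1+k$ for uniformly diagonalisable systems. Systems
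of the latter type can be ill-posed in $C^\infty$ even when the coefficients are
smooth \cite{T,CM}. Their Gevrey theory with smoother coefficients was studied by
Colombini and Nishitani \cite{CN} in the $2\times2$ case. For systems of any size
with time-dependent principal part, and for all $k>0$, we prove that the index is
$1+k$ in the uniformly diagonalisable case and $\min\{1+k/r,\,r/(r-1)\}$ in
general. For smooth coefficients we show that the multiplicity in Bronshtein's
index can be replaced by a uniform measure of the size of the Jordan blocks.

Our starting point is the treatment of analytic principal parts by Garetto and
Ruzhansky \cite{GR2}, which builds on Jannelli and Taglialatela \cite{JT}. There
the symmetriser is an algebraic expression in the coefficients. Analyticity
bounds the number of zeros of such expressions uniformly in $\xi$, and this count
controls the time integral of the logarithmic derivative of the energy. We apply
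this idea when there is no analyticity. We replace the principal part by a
polynomial in $t$ of degree $N$ and construct a symmetriser which is rational in
$t$, so that the count becomes $O(N)$. The gain over \eqref{old} has a simple
explanation. A symmetriser with defect $\eps$ has entries as small as
$\eps^{2(m-1)}$, and treating them as $C^k$ functions costs $\eps^{-2(m-1)/k}$.
The equation, however, tolerates an error $\eps^m$ in its coefficients, and this
only requires $N\approx\eps^{-m/k}$.

Several ingredients are borrowed. Quasi-symmetrisers go back to Jannelli \cite{J}
and D'Ancona and Spagnolo \cite{DS2}, and the use of nearly diagonal ones to
\cite{KS}. Lyapunov integrals serve as symmetrisers in the work of Colombini,
Nishitani and Rauch \cite{CNR}. Scaling a matrix by products along paths is
classical \cite{FP}. Passing from polynomials to $C^k$ functions by approximation
is the method of Yomdin \cite{Yo}. The counterexamples follow the resonance
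scheme of \cite{CDS,CJS}.

Section \ref{S:1} fixes the notation and recalls the theorem of \cite{KS,GR1}.
The results are stated in Section \ref{S:2}, and well-posedness is proved in
Section \ref{S:3}. Section \ref{S:4} contains the counterexamples and some
remarks on the hypotheses.

\section{Preliminaries}\label{S:1}

For non-integer $k>0$, $C^k$ is the H\"older space $C^{[k],k-[k]}$. We use
Jackson's theorem \cite[Chapter 7]{DL}: for $f\in C^k([0,T])$ and $N\ge1$ there
is a polynomial $f_N$ of degree at most $N$ such that
\begin{equation}\label{Jackson}
\sup_{[0,T]}|f-f_N|\le C_{k,T}\|f\|_{C^k}N^{-k}.
\end{equation}
If $k$ is an integer, the error can be made $o(N^{-k})$.

Let $s>1$. A function $f$ belongs to $\gamma^s(\R^n)$ if on each compact set
$|\partial^\alpha f|\le CL^{|\alpha|}\alpha!^s$ for some $C$ and $L$. It belongs
to the Beurling class $\gamma^{(s)}(\R^n)$ if this holds for every $L>0$, with
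$C$ depending on $L$. The problem \eqref{CP} is \emph{well-posed} in such a class
$\gamma$ if it has exactly one solution in $C^m([0,T];\gamma)$ for all data in
$\gamma$. For first order systems we replace $C^m$ by $C^1$.

We number the roots so that $|\tau_1|\ge\dots\ge|\tau_m|$, and write $e_j$ for
the elementary symmetric polynomials. The result that we improve is the
following.

\begin{thm}[\cite{KS,GR1}]\label{known}
Let $k\ge2$. Assume \eqref{CO} and the Levi conditions
\begin{equation}\label{oldLevi}
|b_j(t,\xi)|\le C\sum_{i=1}^m
\big|e_{j-1}(\tau_1,\dots,\tau_{i-1},\tau_{i+1},\dots,\tau_m)\big|
\end{equation}
for $1\le j\le m$ and $|\xi|\ge1$. Then \eqref{CP} is well-posed in $\gamma^s$
for $s$ as in \eqref{old}.
\end{thm}

We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. The
constants never depend on $t$, $\xi$, $\eps$, or the degree of an approximating
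polynomial. Hermitian matrices are compared as quadratic forms. For $H>0$ we put
$|v|_H=\lara{Hv,v}^{1/2}$ and denote the associated operator norm by
$\|\cdot\|_H$. We shall use the following consequence of Gronwall's lemma:
\begin{equation}\label{pert}
\|e^{i\tau Y}\|\le Ce^{a|\tau|}\ \text{ on }\R\quad\Longrightarrow\quad
\|e^{i\tau(Y+Z)}\|\le Ce^{(a+C\|Z\|)|\tau|}\ \text{ on }\R .
\end{equation}

\begin{defn}\label{def}
A bounded family of $m\times m$ matrices with real eigenvalues is
\emph{uniformly diagonalisable up to scaling} if there is $C_0$ with the
following property. For every $A$ in the family and every $\eps\in(0,1]$ there is
a positive diagonal matrix $D$ such that
\begin{equation}\label{S}
\|De^{i\tau A}D^{-1}\|\le C_0e^{\eps|\tau|},\qquad\tau\in\R .
\end{equation}
The family has \emph{index} $r$ if one can take $\eps^{r-1}I\lesssim D\le I$.
\end{defn}

No regularity of $D$ as a function of $A$ is required. We shall see in Lemma
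\ref{index} that $r=m$ is always possible. A family is \emph{uniformly
diagonalisable} if each member is conjugated to a real diagonal matrix by some
$W$, with $\|W\|\,\|W^{-1}\|$ uniformly bounded. In that case $D=I$ works and
$r=1$.

Let $X$ be an $m\times m$ matrix with spectrum in
$\{|\operatorname{Im}z|<\eps\}$, and let $H\ge0$. We define
\begin{align*}
\M_\eps(X,H)&=\eps\int_\R e^{-2\eps|\tau|}(e^{i\tau X})^*He^{i\tau X}\,d\tau,\\
g_{ab}(X,\eps)&=\eps\int_\R e^{-2\eps|\tau|}\,|(e^{i\tau X})_{ab}|^2\,d\tau .
\end{align*}
Thus $g_{ab}$ is the $(b,b)$ entry of $\M_\eps(X,H)$ when $H$ is the projection
on the $a$-th coordinate. With $G=(g_{ab})$ and $\mathbf 1=(1,\dots,1)^T$, the
\emph{weights} $p_a(X,\eps)$ are the components of
\[
p=(I+G+\dots+G^{m-1})\mathbf 1 .
\]
In other words, $p_a$ is the sum of the products
$g_{aa_1}g_{a_1a_2}\cdots g_{a_{l-1}a_l}$ over all paths which start at $a$ and
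have $l\le m-1$ steps. The empty path contributes $1$. We put
$P(X,\eps)=\diag(p_1,\dots,p_m)$.

\section{Results}\label{S:2}

Together with \eqref{CP} we consider $m\times m$ systems
\begin{equation}\label{sys}
D_tU=A(t,D_x)U+BU,\qquad U(0)=U_0 ,
\end{equation}
where $A(t,\xi)=\sum_{l=1}^nA_l(t)\xi_l$ has real eigenvalues and
$A_l\in C^k([0,T])$. Unless stated otherwise, $B=B(t)$ is continuous. After a
Fourier transform in $x$, both problems take the form
\begin{equation}\label{ode}
D_tV=\big(|\xi|A(t,\omega)+B(t,\xi)\big)V,\qquad
\omega=\xi/|\xi|,\quad|\xi|\ge1,
\end{equation}
with $A(\cdot,\omega)$ bounded in $C^k$ uniformly in $\omega$. For \eqref{CP} we
take $V_a=|\xi|^{a-1}D_t^{m-a}\widehat u$, $1\le a\le m$. Then
\begin{equation}\label{comp}
A=\begin{pmatrix}
h_1&\dots&h_{m-1}&h_m\\
1&&&0\\
&\ddots&&\vdots\\
&&1&0
\end{pmatrix},\qquad h_j=h_j(t,\omega),
\end{equation}
and the only non-zero entries of $B$ are $B_{1j}=|\xi|^{1-j}b_j(t,\xi)$.

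\begin{thm}\label{main}
Let $k>0$. Assume \eqref{CO}, and let the roots have multiplicity at most $r$ for
$\xi\ne0$. Let $1<\sigma\le1+k/r$, and assume that
\begin{equation}\label{Levi}
|b_j(t,\xi)|\le C|\xi|^{1/\sigma}\prod_{i<j}
\big(|\tau_i(t,\xi)|+|\xi|^{1/\sigma}\big)
\end{equation}
for $1\le j\le m$ and $|\xi|\ge1$. Then \eqref{CP} is well-posed in $\gamma^s$
for $1<s<\sigma$, and in $\gamma^{(s)}$ for $1<s\le\sigma$.
\end{thm}

Condition \eqref{oldLevi} gives $|b_j|\lesssim|\tau_1\cdots\tau_{j-1}|$, which
implies \eqref{Levi} for every $\sigma$. Hence the hypotheses of Theorem
\ref{known} yield well-posedness for all $s<1+k/m$. The counterpart for systems
is as follows.

\begin{thm}\label{scaled}
Let $k>0$, and let the matrices $A(t,\omega)$ be uniformly diagonalisable up to
scaling, with index $r$. Let $1<\sigma\le1+k/r$, and assume that
\begin{equation}\label{LeviS}
|B_{ab}|\le C|\xi|^{1/\sigma}\sqrt{p_a/p_b},\qquad
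p_a=p_a\big(A(t,\omega),|\xi|^{1/\sigma-1}\big),
\end{equation}
for all $a,b$ and $|\xi|\ge1$. Then \eqref{sys} is well-posed in $\gamma^s$ for
$1<s<\sigma$, and in $\gamma^{(s)}$ for $1<s\le\sigma$.
\end{thm}

Every diagonal $B$ satisfies \eqref{LeviS}. The next theorem needs no Levi
conditions.

\begin{thm}\label{general}
The problem \eqref{sys} is well-posed in $\gamma^s$, $s>1$, in each of the
following cases.
\begin{itemize}
\item[(i)] The matrices $A(t,\omega)$ are uniformly diagonalisable and $s<1+k$.
Here $B$ may be any matrix in $C([0,T];\gamma^s(\R^n))$.
\item[(ii)] The eigenvalues of $A(t,\omega)$ have multiplicity at most $r$, where
$r\ge2$, and $s<\min\{1+k/r,\ r/(r-1)\}$.
\item[(iii)] The $A_l$ are $C^\infty$,
$\|e^{i\tau A(t,\omega)}\|\le C(1+|\tau|)^{r-1}$ for all $\tau\in\R$, where
$r\ge2$, and $s<r/(r-1)$.
\end{itemize}
\end{thm}

The bound $r/(r-1)$ is already optimal for constant coefficients. The bounds
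involving $k$ are optimal as well.

\begin{thm}\label{sharp}
Let $k>0$ and $n=1$.
\begin{itemize}
\item[(i)] Let $2\le r\le m$. There is an equation \eqref{CP} with $C^k$
coefficients and $b_j=0$, whose roots satisfy \eqref{CO} and have multiplicity at
most $r$, and there are data in $\bigcap_{s>1+k/r}\gamma^s(\R)$, for which no
solution exists in $C^m([0,T];\mathcal D'(\R))$.
\item[(ii)] There is a uniformly diagonalisable $2\times2$ system \eqref{sys}
with $C^k$ coefficients and $B=0$, and there are data in
$\bigcap_{s>1+k}\gamma^s(\R)$, for which no solution exists in
$C^1([0,T];\mathcal D'(\R))$.
\end{itemize}
\end{thm}

\section{Proofs}\label{S:3}

Let $E(t,t',\xi)$ be the propagator of \eqref{ode}. Our aim is the estimate
\begin{equation}\label{goal}
\|E(t,t',\xi)\|\le Ce^{C|\xi|^{1/\sigma}},\qquad t,t'\in[0,T],\quad|\xi|\ge1 .
\end{equation}
It implies well-posedness in $\gamma^s$ for $1<s<\sigma$ and in $\gamma^{(s)}$
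for $1<s\le\sigma$, by a standard argument which we recall. The frequencies
$|\xi|\le1$ are handled by Gronwall's lemma. For compactly supported data,
\eqref{goal} preserves the decay of the Fourier transform which characterises the
class. The Fourier multipliers that solve \eqref{CP} or \eqref{sys} are entire
functions of exponential type $O(|t-t'|)$. By the Paley--Wiener theorem, supports
therefore propagate with finite speed, and a partition of unity gives existence
for general data. The same holds for the adjoint first order system, and
uniqueness follows by duality.

\subsection{The symmetriser $Q$}

Let $Q=\M_\eps(X,H)$. Write $Q=Q_++Q_-$, where $Q_\pm\ge0$ are the integrals over
$\pm\tau>0$. Integrating the $\tau$-derivative of the integrand gives
\begin{equation}\label{Lyap}
2\eps Q_\pm\mp i(Q_\pm X-X^*Q_\pm)=\eps H .
\end{equation}
Hence $i(QX-X^*Q)=2\eps(Q_+-Q_-)$, and so
\begin{equation}\label{quasi}
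|\lara{(QX-X^*Q)v,v}|\le2\eps\lara{Qv,v}.
\end{equation}
If $H>0$, it follows that $\|e^{i\tau X}\|_Q\le e^{\eps|\tau|}$. The next two
lemmas describe the dependence of $Q$ on $\eps$ and on $X$. Their constants
depend only on $m$.

\begin{lem}\label{scale}
Let $A$ have real eigenvalues, let $H\ge0$, and let $0<2\eps\le\eps'$. Then
\[
H\lesssim\M_{\eps'}(A,H)\lesssim\M_\eps(A,H)
\lesssim(\eps'/\eps)^{2(m-1)}\M_{\eps'}(A,H).
\]
\end{lem}

\begin{proof}
By continuity we may assume $H>0$. Let $|\cdot|_\eps$ be the norm defined by
$\M_\eps(A,H)$. For real $h$ the eigenvalues of $e^{ihA}$ have modulus one, so
the Cayley--Hamilton theorem gives
\[
|v|_H\le\sum_{l=1}^m\binom ml|e^{ilhA}v|_H .
\]
Squaring and averaging over $0\le h\le1/(m\eps)$, we get
$|v|_H\lesssim|v|_\eps$ for every $\eps>0$. This is the first inequality. It
implies
\[
|e^{i\tau A}v|_H\lesssim|e^{i\tau A}v|_\eps\le e^{\eps|\tau|}|v|_\eps ,
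\]
and integration gives the second one.

Choose a basis, orthonormal for $|\cdot|_{\eps'}$, in which $A=\Lambda+Z$ with
$\Lambda$ real diagonal and $Z$ strictly upper triangular. By \eqref{quasi} the
entries of $Z$ are at most $2\eps'$ in modulus. The Duhamel expansion of
$e^{i\tau A}$ about the unitary group $e^{i\tau\Lambda}$ stops after $m$ terms.
Therefore
\[
|e^{i\tau A}v|_H\lesssim|e^{i\tau A}v|_{\eps'}
\lesssim(1+\eps'|\tau|)^{m-1}|v|_{\eps'},
\]
and integration gives the third inequality.
\end{proof}

\begin{lem}\label{stable}
There is $c_0>0$ with the following property. Let $A$ have real eigenvalues, let
$H>0$, and suppose that
\[
\M_\eps(A,H)\le K^2H,\qquad\|X-A\|_H\le c\eps/K,\qquad c\le c_0 .
\]
Then the spectrum of $X$ lies in $\{|\operatorname{Im}z|\le\eps/2\}$, and
\begin{equation}\label{close}
\eps\int_\R e^{-2\eps|\tau|}\,|(e^{i\tau X}-e^{i\tau A})v|_H^2\,d\tau
\lesssim c^2\lara{\M_\eps(A,H)v,v}.
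\end{equation}
Moreover, $Q=\M_\eps(X,H)$ satisfies $Q\approx\M_\eps(A,H)$ and
$\|X-A\|_Q\lesssim\eps$.
\end{lem}

\begin{proof}
In the notation of the previous proof,
$|v|_H\lesssim|v|_{\eps/4}\approx|v|_\eps\le K|v|_H$. Thus the operator norm of
$X-A$ with respect to $|\cdot|_{\eps/4}$ is $O(c\eps)$. It is at most $\eps/4$ if
$c_0$ is small. By \eqref{pert},
$|e^{i\tau X}v|_{\eps/4}\le e^{\eps|\tau|/2}|v|_{\eps/4}$, which locates the
spectrum. Duhamel's formula now gives
\[
|(e^{i\tau X}-e^{i\tau A})v|_H\lesssim c\eps|\tau|e^{\eps|\tau|/2}|v|_\eps ,
\]
and \eqref{close} follows. For small $c_0$, the triangle inequality in $L^2$
yields $|v|_Q\approx|v|_\eps$. This proves the last two assertions.
\end{proof}

Note that $X$ need not have real eigenvalues. This matters because polynomial
approximation does not preserve hyperbolicity.

\subsection{A lemma about rational functions on an interval}

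The degree of a rational function is the larger of the degrees of its numerator
and denominator. We say that $f$ is \emph{of type $N$} on a compact interval $J$
if $f=R_1\sqrt{R_2}$, where $R_1,R_2$ are rational functions of degree at most
$N$ without poles on $J$, and $R_2>0$ on $J$.

\begin{lem}\label{rational}
Let $N\ge1$.
\begin{itemize}
\item[(i)] If $f$ is of type $N$ on $J$, then $\int_J|f'|\,dt\lesssim N\sup_J|f|$.
\item[(ii)] Let the entries of $X(t)$ and $H(t)\ge0$ be rational of degree at
most $N$ without poles on $J$. Let the spectrum of $X(t)$ lie in
$\{|\operatorname{Im}z|<\eps\}$ for $t\in J$. Then the entries of
$\M_\eps(X(t),H(t))$ and $P(X(t),\eps)$ are rational of degree $O(N)$ without
poles on $J$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Separating real and imaginary parts, we may assume that $R_1$ is real. Then
$f'$ has the sign of $2R_1'R_2+R_1R_2'$, which is rational of degree $O(N)$. So
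$J$ is a union of $O(N)$ intervals on which $f$ is monotone.

(ii) Consider the left-hand side of \eqref{Lyap} as a linear map of $Q_\pm$. Its
eigenvalues are $2\eps\mp i(z-\overline{z'})$, where $z,z'$ are eigenvalues of
$X$. They have positive real part, so the map is invertible. Cramer's rule gives
the assertion for $\M_\eps$. It then holds for the $g_{ab}$, and hence for the
$p_a$.
\end{proof}

\subsection{The energy}

For a positive definite $C^1$ matrix $Q(t)$ on an interval $J\subset[0,T]$ we put
\[
\ell(Q)=\int_J\|Q^{-1/2}Q'Q^{-1/2}\|\,dt .
\]
Suppose that $Q(t)=\M_\eps(X(t),H(t))$ and $\|A-X\|_Q\lesssim\eps$ on $J$. If $V$
solves \eqref{ode}, then
\begin{multline*}
\partial_t\lara{QV,V}=\lara{Q'V,V}+i|\xi|\lara{(QX-X^*Q)V,V}\\
+2\operatorname{Re}\lara{iQ(|\xi|(A-X)+B)V,V}.
\end{multline*}
By \eqref{quasi} and Gronwall's lemma, for all $t,t'\in J$,
\begin{equation}\label{energy}
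|V(t)|_{Q(t)}\le
\exp\Big(C\eps|\xi||J|+\ell(Q)+\int_J\|B\|_Q\Big)\,|V(t')|_{Q(t')} .
\end{equation}

Except in the proof of Theorem \ref{general}(i), we take $J=[0,T]$ and use the
following approximations. Fix $\omega$ and $\eps\in(0,1]$. Choose the integer
$\nu\ge0$ so that $1/2<2^\nu\eps\le1$, and put $\eps_j=2^{\nu-j}\eps$ for
$0\le j\le\nu$. Thus $\eps_0\approx1$ and $\eps_\nu=\eps$. Given a small constant
$c>0$, \eqref{Jackson} provides matrix polynomials $X_j(t)$ of degree at most
$N_j$ such that
\begin{equation}\label{approx}
\sup_{[0,T]}\|X_j(t)-A(t,\omega)\|\le c\eps_j^r,\qquad
1\le N_j\approx\eps_j^{-r/k}.
\end{equation}

\subsection{Systems which are uniformly diagonalisable up to scaling}

The matrices $D$ of Definition \ref{def} may depend on $A$ in an arbitrary way.
The weights give a substitute which is stable under perturbation.

\begin{lem}\label{weights}
Let $A$ belong to a family as in Definition \ref{def}, with index $r$. Let
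$0<\eps\le1$ and $P=P(A,\eps)$.
\begin{itemize}
\item[(i)] If $D=\diag(d_a)\le I$ satisfies \eqref{S} with $\eps/2$ in place of
$\eps$, then $1\le p_a\lesssim d_a^{-2}$. In particular,
$I\le P\lesssim\eps^{2-2r}I$.
\item[(ii)] $\M_\eps(A,P^{-1})\approx P^{-1}$ and $P(A,\eps/2)\approx P$.
\item[(iii)] Let $\|X-A\|\le c\eps^r$ with $c$ small enough. Then
$\widetilde P=P(X,\eps)$ and $Q=\M_\eps(X,\widetilde P^{-1})$ are defined, and
\[
\widetilde P\approx P,\qquad Q\approx P^{-1},\qquad\|X-A\|_Q\lesssim\eps .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $g_{ab}\lesssim d_b^2/d_a^2$. So the product along a path from $a$ to
$b$ with at most $m$ steps is $O(d_b^2/d_a^2)$. This proves (i). It also shows
that the product along a closed path with at most $m$ steps is $O(1)$.

(ii) A path with $m$ steps visits some index twice. Deleting the closed part
leaves a path with the same starting point and fewer than $m$ steps. Hence
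$G^m\mathbf 1\lesssim p$ componentwise, and $Gp\le p+G^m\mathbf 1\lesssim p$.
Therefore
\begin{equation}\label{gp}
g_{ab}(A,\eps)\lesssim p_a/p_b .
\end{equation}
The $b$-th diagonal entry of $\M_\eps(A,P^{-1})$ is
$\sum_ag_{ab}/p_a\lesssim1/p_b$. A positive matrix is at most $m$ times its
diagonal part, so $\M_\eps(A,P^{-1})\lesssim P^{-1}$. The reverse inequality is
in Lemma \ref{scale}. That lemma, applied to the coordinate projections, also
gives $g_{ab}(A,\eps/2)\approx g_{ab}(A,\eps)$. Hence $P(A,\eps/2)\approx P$.

(iii) By (i), $\|X-A\|_{P^{-1}}\lesssim c\eps$. By (ii), Lemma \ref{stable}
applies with $H=P^{-1}$ and $K\approx1$. Taking the $b$-th basis vector for $v$
in \eqref{close}, we obtain
\[
\Big|\sqrt{g_{ab}(X,\eps)}-\sqrt{g_{ab}(A,\eps)}\Big|\lesssim c\sqrt{p_a/p_b}.
\]
With \eqref{gp} this gives $|g_{ab}(X,\eps)-g_{ab}(A,\eps)|\lesssim cp_a/p_b$. So
the products for $X$ and for $A$ along a path from $a$ to $b$ differ by
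$O(cp_a/p_b)$. Since $p_b\ge1$, we conclude that
$|\widetilde p_a-p_a|\lesssim cp_a$. Thus $\widetilde P\approx P$ for small $c$.
Finally, by Lemma \ref{stable} and (ii),
\[
Q\approx\M_\eps(X,P^{-1})\approx\M_\eps(A,P^{-1})\approx P^{-1},
\]
and therefore $\|X-A\|_Q\lesssim\eps$.
\end{proof}

\begin{proposition}\label{key}
Let the matrices $A$ and $B$ in \eqref{ode}, and the number $\sigma$, satisfy the
hypotheses of Theorem \ref{scaled}. Then \eqref{goal} holds.
\end{proposition}

\begin{proof}
Let $\eps=|\xi|^{1/\sigma-1}$, take $X_j$ as in \eqref{approx}, and set
\[
P_j(t)=P(X_j(t),\eps_j),\qquad P_{-1}=I,\qquad
Q(t)=\M_\eps\big(X_\nu(t),P_\nu(t)^{-1}\big).
\]
By Lemma \ref{weights}, the diagonal matrices $F_j=P_jP_{j-1}^{-1}$ satisfy
$F_j\approx I$ for $0\le j\le\nu$. Their entries are rational of degree $O(N_j)$.
Since $P_\nu=F_0\cdots F_\nu$, Lemma \ref{rational} gives
\[
\int_0^T\|P_\nu'P_\nu^{-1}\|\,dt\le\sum_{j=0}^\nu\int_0^T\|F_j'F_j^{-1}\|\,dt
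\lesssim\sum_{j=0}^\nu N_j .
\]
Next, $R=P_\nu^{1/2}QP_\nu^{1/2}$ satisfies $R\approx I$, and its entries are of
type $O(N_\nu)$. Hence $\int_0^T\|R'\|\,dt\lesssim N_\nu$. As
$Q\approx P_\nu^{-1}$, we have
\[
\|Q^{-1/2}Q'Q^{-1/2}\|\approx\|P_\nu^{1/2}Q'P_\nu^{1/2}\|
\lesssim\|R'\|+\|P_\nu'P_\nu^{-1}\| .
\]
The $N_j$ grow geometrically, so
\begin{equation}\label{length}
\ell(Q)\lesssim\sum_{j=0}^\nu N_j\lesssim\eps^{-r/k}.
\end{equation}
By Lemma \ref{weights}, $\|A-X_\nu\|_Q\lesssim\eps$ and
$Q\approx P(A,\eps)^{-1}$. Thus $\eps^{2r-2}I\lesssim Q\lesssim I$, and
\eqref{LeviS} gives $\|B\|_Q\lesssim\eps|\xi|$. Now \eqref{energy} yields
\[
\|E(t,t',\xi)\|\lesssim\eps^{1-r}\exp\big(C\eps|\xi|+C\eps^{-r/k}\big).
\]
Here $\eps|\xi|=|\xi|^{1/\sigma}$. Also $\eps^{-r/k}\le|\xi|^{1/\sigma}$, because
$(\sigma-1)r\le k$.
\end{proof}

This proves Theorem \ref{scaled}. We now check that the index never has to exceed
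the size of the system.

\begin{lem}\label{index}
Every family as in Definition \ref{def} has index $m$.
\end{lem}

\begin{proof}
Let $D$ satisfy \eqref{S}, and renumber the coordinates so that
$d_1\ge\dots\ge d_m$. Define $\widetilde D$ by $\widetilde d_1=1$ and
$\widetilde d_{a+1}/\widetilde d_a=\max\{d_{a+1}/d_a,\eps\}$. Then
$\eps^{m-1}I\le\widetilde D\le I$. Divide the indices into blocks by cutting
after each $a$ with $d_{a+1}/d_a<\eps$. Let $A_+$ be the block upper triangular
part of $A$.

Both $D(A-A_+)D^{-1}$ and $\widetilde D(A-A_+)\widetilde D^{-1}$ are $O(\eps)$.
By \eqref{pert}, $\|De^{i\tau A_+}D^{-1}\|\lesssim e^{C\eps|\tau|}$. The matrix
$e^{i\tau A_+}$ is block upper triangular, and
$\widetilde d_a/\widetilde d_b\le d_a/d_b$ for every position $(a,b)$ in or above
the diagonal blocks. So the same bound holds with $\widetilde D$ in place of $D$.
By \eqref{pert} again,
$\|\widetilde De^{i\tau A}\widetilde D^{-1}\|\lesssim e^{C'\eps|\tau|}$. It
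remains to replace $\eps$ by $\eps/C'$.
\end{proof}

\subsection{Gevrey well-posedness of the Cauchy problem \eqref{CP}}

\begin{proof}[Proof of Theorem \ref{main}]
We verify the hypotheses of Proposition \ref{key} for the matrix \eqref{comp}.
Let $\lambda_i=\tau_i(t,\omega)$ and $0<\eps\le1$. Put $\mu_i=\lambda_i$ if
$|\lambda_i|>\eps$, and $\mu_i=2^{-i}\eps$ otherwise. Then
$|\mu_1|\ge\dots\ge|\mu_m|$ and
\[
|\mu_i-\lambda_i|\le2\eps,\qquad|\mu_i|\approx|\lambda_i|+\eps,\qquad
|\mu_i-\mu_j|\gtrsim|\mu_i|\quad(i<j).
\]
The last bound follows from \eqref{CO} if $|\lambda_j|>\eps$, and from
$|\mu_j|\le|\mu_i|/2$ otherwise. Let $D=\diag(d_a)$, where $d_1=1$ and
$d_a=|\mu_1\cdots\mu_{a-1}|$. At most $r$ roots vanish at any point. So if $r<m$,
then $|\lambda_{m-r}|\gtrsim1$ by compactness. In all cases,
$\eps^{r-1}I\lesssim D\lesssim I$.

Let $A_\mu$ be the matrix of the form \eqref{comp} with eigenvalues $\mu_i$. Let
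$W_{ia}$ be the coefficient of $\tau^{m-a}$ in $\prod_{l\ne i}(\tau-\mu_l)$. Then
$WA_\mu=\diag(\mu_i)W$, and $W^*W$ is the standard symmetriser of $A_\mu$ used in
\cite{JT,GR2}. We have $|W_{ia}|\lesssim d_a$ and
\[
|\det W|=\prod_{i<j}|\mu_i-\mu_j|\gtrsim\prod_i|\mu_i|^{m-i}=\det D .
\]
So $WD^{-1}$ and its inverse are bounded, and
$\|De^{i\tau A_\mu}D^{-1}\|\lesssim1$.

The matrices $A$ and $A_\mu$ differ only in the first row. There the $j$-th
entries differ by $|e_j(\lambda)-e_j(\mu)|\lesssim\eps d_j$. Hence
$\|D(A-A_\mu)D^{-1}\|\lesssim\eps$, and \eqref{pert} gives
$\|De^{i\tau A}D^{-1}\|\lesssim e^{C\eps|\tau|}$. Replacing $\eps$ by a small
fixed multiple of itself changes each $d_a$ by a bounded factor, and so does
normalising $D$ to have $D\le I$. Thus the matrices $A(t,\omega)$ are uniformly
diagonalisable up to scaling, with index $r$.

Finally, let $\eps=|\xi|^{1/\sigma-1}$. By Lemma \ref{weights}(i),
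\[
\sqrt{p_1/p_j}\gtrsim d_j\approx|\xi|^{1-j}\prod_{i<j}
\big(|\tau_i(t,\xi)|+|\xi|^{1/\sigma}\big).
\]
So \eqref{Levi} implies \eqref{LeviS}, and Proposition \ref{key} gives
\eqref{goal}.
\end{proof}

\subsection{Systems with arbitrary lower order terms}

\begin{proof}[Proof of Theorem \ref{general}]
(i) Let $\sigma=1+k$, and suppose first that $B=0$. Since $e^{i\tau A}$ is
uniformly bounded, $\M_\eps(A,I)\approx I$ for all $\eps>0$. Let $J$ be an
interval of length at most $h=|\xi|^{-1/\sigma}$. The Taylor polynomial $X$ of
$A(\cdot,\omega)$ of degree $[k]$ at a point of $J$ satisfies
$\|X-A\|\lesssim h^k$ on $J$. Take $\eps=Ch^k$ with $C$ large, and let
$Q=\M_\eps(X,I)$. Lemma \ref{stable} gives $Q\approx I$, and Lemma \ref{rational}
gives $\ell(Q)\lesssim1$. Since $\eps|\xi|h=C$, \eqref{energy} shows that the
propagator is uniformly bounded on $J$. Subdividing the time interval, we get
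\begin{equation}\label{local}
\|E(t,t',\xi)\|\le C_1\exp\big(C_1|t-t'|\,|\xi|^{1/\sigma}\big).
\end{equation}
This clearly holds for $|\xi|\le1$ as well.

Now let $B=B(t,x)$, and keep the notation $E$ for the propagator with $B=0$. We
have to solve
\[
U(t)=E(t,0,D_x)U_0+i\int_0^tE(t,t',D_x)\,B(t')U(t')\,dt' .
\]
Suppose that $U_0$ and $B$ have compact support in $x$. Their Fourier transforms
are then $O(e^{-3\delta|\xi|^{1/s}})$ for some $\delta>0$, uniformly in $t$. Put
$w(t,\xi)=\delta|\xi|^{1/s}-C_1t|\xi|^{1/\sigma}$ and
$\|f\|_{(t)}=\|e^{w(t,\cdot)}\widehat f\|_{L^2}$. By \eqref{local},
$\|E(t,t',D_x)f\|_{(t)}\le C_1\|f\|_{(t')}$ for $t'\le t$. Since $s<\sigma$,
\[
|w(t,\xi)-w(t,\eta)|\le2\delta|\xi-\eta|^{1/s}+C_\delta .
\]
By Young's inequality, multiplication by $B(t)$ is bounded for $\|\cdot\|_{(t)}$,
uniformly in $t$. So the Picard series converges on $[0,T]$. Its sum is the only
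solution with $\|U(t)\|_{(t)}$ bounded, and it lies in $C^1([0,T];\gamma^s)$. All
terms of the series propagate supports with the same finite speed. Cutting off in
$x$ therefore gives existence and uniqueness in general.

\smallskip
(ii) By compactness, the eigenvalues of $A(t,\omega)$ can be split into groups of
at most $r$, with the distances between the groups bounded below. The spectral
projections $\Pi_l$ of these groups are uniformly bounded and commute with $A$.
Hence $|v|_\eps\approx\sum_l|\Pi_lv|_\eps$ for the norm defined by
$\M_\eps(A,I)$. We apply Lemma \ref{scale} on the range of each $\Pi_l$ and
obtain, for $0\le j\le l\le\nu$,
\begin{equation}\label{chain}
I\lesssim\M_{\eps_j}(A,I)\lesssim\M_{\eps_l}(A,I)
\lesssim(\eps_j/\eps_l)^{2(r-1)}\M_{\eps_j}(A,I).
\end{equation}
Also $\M_{\eps_0}(A,I)\approx I$, because
$\|e^{i\tau A}\|\lesssim(1+|\tau|)^{m-1}$. So Lemma \ref{stable} applies to the
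$X_j$ of \eqref{approx}, with $H=I$ and $K\approx\eps_j^{1-r}$. It shows that
$Q_j=\M_{\eps_j}(X_j,I)\approx\M_{\eps_j}(A,I)$.

Write the Cholesky factorisation as $Q_j=S_j^*S_j$ with $S_j=\Delta_j^{1/2}U_j$,
where $\Delta_j$ is positive diagonal and $U_j$ is upper triangular with unit
diagonal. The entries of $\Delta_j$ and $U_j$ are quotients of minors of $Q_j$.
Put $S_{-1}=I$ and $F_j=S_jS_{j-1}^{-1}$. The entries of $F_j$ are of type
$O(N_j)$, and they are bounded by \eqref{chain}. Thus
$\int_0^T\|F_j'\|\,dt\lesssim N_j$. Since $S_\nu=F_\nu\cdots F_0$,
\[
S_\nu'S_\nu^{-1}=\sum_{j=0}^\nu(S_\nu S_j^{-1})\,F_j'\,(S_{j-1}S_\nu^{-1}).
\]
By \eqref{chain}, $\|S_\nu S_j^{-1}\|\lesssim(\eps_j/\eps)^{r-1}$ and
$\|S_{j-1}S_\nu^{-1}\|\lesssim1$. Therefore
\[
\ell(Q_\nu)\le2\int_0^T\|S_\nu'S_\nu^{-1}\|\,dt
\lesssim\sum_{j=0}^\nu\eps_j^{-r/k}(\eps_j/\eps)^{r-1}\lesssim\eps^{-\beta}
\]
for every $\beta>\max\{r/k,r-1\}$. Moreover
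$I\lesssim Q_\nu\lesssim\eps^{2-2r}I$, so $\|B\|_{Q_\nu}\lesssim\eps^{1-r}$. With
$\eps=|\xi|^{-1/(1+\beta)}$, the estimate \eqref{energy} gives \eqref{goal} for
$\sigma=1+1/\beta$.

\smallskip
(iii) The hypothesis and Lemma \ref{scale} give
$I\lesssim\M_\eps(A,I)\lesssim\eps^{2-2r}I$. By Lemma \ref{stable}, the matrix
$Q_\nu$ defined as in (ii) obeys the same bounds. Hence
$\|S_\nu\|\lesssim\eps^{1-r}$ and $\|S_\nu^{-1}\|\lesssim1$. Applying Lemma
\ref{rational} directly to $S_\nu$, we get
\[
\ell(Q_\nu)\lesssim N_\nu\eps^{1-r}\lesssim\eps^{1-r-r/k}.
\]
Here $k$ is arbitrary, so we conclude as in (ii) with any $\beta>r-1$.
\end{proof}

\section{Examples and remarks on the index and on the hypotheses}\label{S:4}

We begin with the counterexamples. The point is that resonance can be produced by
oscillating the last coefficient alone. For an equation of order $r$ with roots
of size $\eps$, this coefficient has size $\eps^r$.

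\begin{lem}\label{Floquet}
Let $r\ge2$, $\mu_i=2^{i-1}$ and $\varphi(\mu)=\prod_{i=1}^r(\mu-\mu_i)$. For
small $\delta>0$, the polynomial $\varphi(\mu)-2\delta\cos\theta$ has real simple
roots for all $\theta\in\R$, and the monodromy matrix of
\begin{equation}\label{periodic}
\varphi(D_\theta)y=2\delta(\cos\theta)\,y
\end{equation}
has an eigenvalue of modulus greater than one.
\end{lem}

\begin{proof}
The first assertion is clear. Put
\[
z_j=\frac{e^{-i\mu_j\theta}}{\varphi'(\mu_j)}\prod_{l\ne j}(D_\theta-\mu_l)y .
\]
By Lagrange interpolation $y=\sum_le^{i\mu_l\theta}z_l$, so \eqref{periodic}
becomes
\[
z_j'=\frac{2i\delta\cos\theta}{\varphi'(\mu_j)}
\sum_{l=1}^re^{i(\mu_l-\mu_j)\theta}z_l .
\]
The change of variables is $2\pi$-periodic. The monodromy matrix is
$I+2\pi i\delta Z+O(\delta^2)$, where $Z_{jl}=1/\varphi'(\mu_j)$ if
$|\mu_j-\mu_l|=1$, and $Z_{jl}=0$ otherwise. Only $Z_{12}$ and $Z_{21}$ are
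non-zero. They have opposite signs, because $\mu_1$ and $\mu_2$ are adjacent
roots. So $iZ$ has an eigenvalue $\kappa>0$, and the monodromy matrix has an
eigenvalue $1+2\pi\kappa\delta+o(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\sigma=1+k/r$, where $r=1$ in case (ii). For $l\ge1$ put
\[
\xi_l=2^l,\qquad\rho_l=\xi_l^{1/\sigma}/l,\qquad\eta_l=\rho_l/\xi_l .
\]
Then $\eta_l$ decays exponentially and $\eta_l^r\rho_l^k=l^{-r-k}$. Choose
disjoint intervals $J_l\subset(0,T)$ with $|J_l|\approx l^{-2}$. Let
$\chi_l\in C_0^\infty(J_l)$ be rescaled copies of a fixed non-negative function,
with $\chi_l=1$ on the middle third of $J_l$.

(i) Suppose first that $m=r$. Set
\[
\eta(t)=\sum_l\eta_l\chi_l(t),\qquad
\zeta(t)=\sum_l\big(\eta_l\chi_l(t)\big)^r\cos(\rho_lt).
\]
The function $\eta$ is smooth. Since $l^2\lesssim\rho_l$, the $l$-th term of
$\zeta$ has $C^k$ norm $O(\eta_l^r\rho_l^k)$, which is summable. So
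$\zeta\in C^k$. Consider the equation \eqref{CP} with $b_j=0$ and symbol
\begin{equation}\label{example}
\prod_{i=1}^r\big(\tau-\mu_i\eta(t)\xi\big)-2\delta\zeta(t)\xi^r .
\end{equation}
On $J_l$ its roots are $\eta(t)\xi$ times the roots of
$\varphi(\mu)-2\delta\cos(\rho_lt)$. Outside these intervals all roots vanish.
Hence the roots are real and satisfy \eqref{CO}.

Let $\xi=\xi_l$. On the middle third of $J_l$, the substitution $\theta=\rho_lt$
turns the equation for $\widehat u$ into \eqref{periodic}. For large $l$ this
interval contains at least $c\rho_ll^{-2}$ periods. By Lemma \ref{Floquet} there
are $t',t''\in J_l$ for which $E(t'',t',\xi_l)$ has spectral radius at least
$\exp(c'\xi_l^{1/\sigma}l^{-3})$. The trace of $A$ is real, so $|\det E|=1$ and
\[
\|E(t'',t',\xi_l)\|\le\|E(t'',0,\xi_l)\|\,\|E(t',0,\xi_l)\|^{m-1}.
\]
Thus there are $t_l\in\{t',t''\}$ and a unit vector $v_l$ with
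\[
|E(t_l,0,\xi_l)v_l|\ge\exp\big(c''\xi_l^{1/\sigma}l^{-3}\big).
\]

Take the $2\pi$-periodic data whose only non-zero Fourier coefficients are given
by $V(0,\xi_l)=\exp(-\xi_l^{1/\sigma}l^{-4})v_l$. They belong to $\gamma^s$ for
every $s>\sigma$. Suppose that a solution exists in $C^m([0,T];\mathcal D')$.
Such solutions are unique: convolve in $x$ with compactly supported functions in
$\gamma^s$, $1<s<\sigma$, and use Theorem \ref{main}. So the solution is
periodic. Its Fourier coefficients then grow at most polynomially, uniformly in
$t$, and so do those of its time derivatives up to order $m$. But
$|V(t_l,\xi_l)|$ grows faster than any power of $\xi_l$, a contradiction.

If $m>r$, let $L$ be the operator just constructed, and consider
$L\circ\prod_{i=1}^{m-r}(D_t-c_iD_x)$ with large distinct real constants $c_i$.
This operator has no lower order terms. Its roots satisfy \eqref{CO} and have
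multiplicity at most $r$. The data of $u$ can be chosen, in the same classes, so
that $v=\prod_i(D_t-c_iD_x)u$ has the data constructed above. Since $Lv=0$, no
solution $u$ exists.

(ii) Let $A_*(\theta)$ be the companion matrix of the quadratic polynomial
$(\mu-1)(\mu-2)-2\delta\cos\theta$, and put
\[
A(t,\xi)=\xi\sum_l\eta_l\chi_l(t)A_*(\rho_lt).
\]
The eigenvalues of $A_*$ are real and uniformly separated, so $A$ is uniformly
diagonalisable. It is of class $C^k$, since $\eta_l\rho_l^k=l^{-1-k}$. At
$\xi=\xi_l$, on the middle third of $J_l$, the system is
$D_\theta V=A_*(\theta)V$. The rest of the argument is unchanged.
\end{proof}

The companion system of \eqref{example}, completed by a constant diagonal block
with large distinct real entries, shows in the same way that $1+k/r$ is optimal
in Theorems \ref{scaled} and \ref{general}(ii). For the bound $r/(r-1)$ in
Theorem \ref{general}, take $A(\xi)=\xi Z$, where $Z$ is the nilpotent upper
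Jordan block of size $r$, and let the only non-zero entry of $B$ be $B_{r1}=i$.
The eigenvalues of $\xi Z+B$ are the $r$-th roots of $i\xi^{r-1}$, so some
solutions grow like $\exp(ct|\xi|^{(r-1)/r})$.

Next we show that Definition \ref{def} covers the pseudosymmetric matrices of
D'Ancona and Spagnolo \cite{DS1}. These are the matrices with $A_{ab}A_{ba}\ge0$
for all $a,b$, and
\[
A_{a_1a_2}A_{a_2a_3}\cdots A_{a_la_1}
=\overline{A_{a_2a_1}A_{a_3a_2}\cdots A_{a_1a_l}}
\]
for all $a_1,\dots,a_l$.

\begin{proposition}
Let $A(t,\xi)$ be pseudosymmetric for all $(t,\xi)$, with $C^k$ coefficients, and
let $B(t)$ be diagonal. Then \eqref{sys} is well-posed in $\gamma^s$ for
$1<s<1+k/m$.
\end{proposition}

\begin{proof}
Fix $(t,\omega)$, and draw an arrow from $a$ to $b$ when $A_{ab}\ne0$. Inside a
strongly connected component every arrow lies on a cycle, so its reverse is also
an arrow. By the cycle identity we can choose $d_a>0$ on the component so that
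$d_a^2/d_b^2=|A_{ba}|/|A_{ab}|$ along all its arrows. The corresponding block of
$DAD^{-1}$ is then Hermitian. The arrows between different components form no
cycle. Multiplying $D$ by a suitable constant on each component, we can therefore
make all remaining entries of $DAD^{-1}$ as small as we wish. So \eqref{S} holds
with $C_0=1$. Now apply Lemma \ref{index} and Theorem \ref{scaled}.
\end{proof}

\begin{remark}
Definition \ref{def} can be tested without finding $D$ or the eigenvalues. For a
bounded family with real spectra, it holds if and only if the products
$g_{a_1a_2}\cdots g_{a_la_1}$, $l\le m$, are bounded uniformly in $A$ and
$\eps\in(0,1]$. Necessity was seen in the proof of Lemma \ref{weights}(i).
Conversely, this bound is all that was used to prove
$\M_\eps(A,P^{-1})\approx P^{-1}$, and then \eqref{quasi} gives \eqref{S} with
$D=P^{-1/2}$. By \eqref{Lyap}, the $g_{ab}$ are rational functions of $\eps$ and
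of the entries of $A$ and $A^*$.
\end{remark}

\begin{remark}
Let $k$ be an integer, and assume \eqref{oldLevi} in Theorem \ref{main}. Then
well-posedness holds also in $\gamma^\sigma$, where $\sigma=1+k/r$. Indeed, the
degrees in \eqref{approx} can now be taken non-decreasing in $j$ and
$o(\eps_j^{-r/k})$ as $\eps_j\to0$. So the first inequality in \eqref{length}
gives $\ell(Q)=o(\eps^{-r/k})$. Also $\|B\|_Q\lesssim1$ for every $\eps$.
Choosing $\eps=\delta|\xi|^{1/\sigma-1}$ in \eqref{energy}, we get
$\|E\|\le C_\delta\exp(C\delta|\xi|^{1/\sigma})$ for every $\delta\in(0,1]$, with
$C$ independent of $\delta$. For example, consider
\[
D_t^3u=a(t)D_tD_x^2u+b(t)D_x^3u,\qquad27b^2\le c\,a^3,\quad0<c<4,
\]
with real $a,b\in C^{12}$. The roots are $O(\sqrt a)$ and the discriminant is at
least $(4-c)a^3$, so \eqref{CO} holds. Theorem \ref{known} gives well-posedness
in $\gamma^s$ for $s<4$, whereas we obtain it for $s\le5$. For non-integer $k$ we
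make no claim about the class $\gamma^\sigma$ at the endpoint.
\end{remark}

\end{document}
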